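\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\mk}{\mathrm{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Klain's theorem]{A short proof of Klain's theorem on Steiner symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact convex set in $\RR^n$, and symmetrize it repeatedly in directions drawn from a finite set. Klain proved that the successive Steiner symmetrals converge, and that the limit is symmetric in every direction used infinitely often. We give a short proof, based on the Blaschke selection theorem and the inequality $2ab\le a^2+b^2$. Sets with and without interior points are treated together, and neither volume nor any continuity property of Steiner symmetrization is used.
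\end{abstract}

\maketitle

\section{Introduction}

Write $\KK_n$ for the family of non-empty compact convex subsets of $\RR^n$, equipped with the Hausdorff metric. Given $K\in\KK_n$ and a unit vector $u$, translate each chord of $K$ parallel to $u$ along its own line until its midpoint lies in $u^\perp$. (A chord may be a single point.) The translated chords form a set $\st_uK\in\KK_n$, the {\em Steiner symmetral} of $K$ in the direction $u$.

This construction is a classical tool for proving geometric inequalities, because well chosen iterations of it turn $K$ into a ball in the limit \cite[Chapter 9]{Gruber}. For a prescribed sequence of directions $u_1,u_2,\ldots$, however, the {\em Steiner process}
\begin{equation}\label{process}
K_0=K,\qquad K_j=\st_{u_j}K_{j-1}\quad (j\ge1)
\end{equation}
may have no limit at all \cite{BKLYZ,BF}. Klain \cite[Theorem 5.1]{Klain} showed that it does converge whenever the $u_j$ take only finitely many values, and that the limit is then symmetric in each direction that recurs infinitely often.

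Klain's proof has three stages. The symmetries of a subsequential limit are obtained one direction at a time, using a weighted volume and repeated extraction of subsequences. Two such limits are then shown to coincide, using the equality case of Minkowski's inequality for mixed volumes. Finally, sets with empty interior, at which $\st_u$ can be discontinuous, are reached by approximation. Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c} \cite[Theorem 6.1]{BBGV} removed the mixed volumes and extended the theorem to all compact sets. Their proof keeps the induction over directions, along a subsequence where these appear in a fixed order. It also needs two lemmas on parallel sets, one on convergence in symmetric difference and one on an equality case. Their argument is adapted to other symmetrizations in \cite{BGG}; see also \cite{Uli1}.

This note gives a shorter proof of Klain's result, stated below as Theorem~\ref{main}. Let $L$ be any subsequential limit of~\eqref{process}. A suitable energy decreases along the process, so it never falls below the energy of $L$. Once the process lies inside a thin neighborhood of $L$, a single step in a direction in which $L$ is not symmetric would push the energy below that level. Hence no such step occurs, and the process never leaves the neighborhood. This gives symmetry and convergence at the same time.

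The ingredients have precedents. Following a monotone functional to a subsequential limit $L$, and noting that symmetrizations which fix $L$ keep the process near $L$, are ideas from \cite{Klain}. The second of these is used in \cite{BBGV} to obtain convergence of the full sequence. Examining the first map that fails to fix a cluster point is a familiar device for products of finitely many projections or continuous paracontractions; compare \cite{AA,EKN}. The classical inclusion of the Steiner symmetral in the Minkowski symmetral is applied to convergence questions in \cite{CD,Klartag}. Our energy is a variant of the $L^2$ norm of a shifted support function, which Ulivelli \cite{Uli2} recently combined with that inclusion to prove that every Steiner process in $\KK_n$ converges after correction by suitable rotations. That paper does not address finite sets of directions, and its results are not needed here.

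What is added here is the observation that a bound on $K_j$ from the {\em outside} is enough. Such a bound passes through each step of the process whether or not $\st_u$ is continuous, and the proof reduces to one induction on $j$.

\section{Background on Steiner and Minkowski symmetrization}

Let $B$ be the closed unit ball centered at the origin $o$, and let $\Sph$ be its boundary. The support function of $K\in\KK_n$ is the continuous function
$$h_K(\theta)=\max_{x\in K}x\cdot\theta,\qquad\theta\in\Sph.$$
We use the following standard facts \cite[Sections 1.7 and 1.8]{Schneider}. The inclusion $K\subseteq L$ is equivalent to $h_K\le h_L$. Minkowski combinations satisfy $h_{aK+bL}=ah_K+bh_L$ for $a,b\ge0$. The Hausdorff distance between $K$ and $L$ is $\max|h_K-h_L|$. Lastly, the {\em Blaschke selection theorem} states that a sequence in $\KK_n$ lying in a fixed ball has a subsequence converging in $\KK_n$. In particular, such a sequence converges if it has only one subsequential limit.

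Let $\rho_u$ denote reflection across $u^\perp$. The {\em Minkowski symmetral} of $K$ is
$$\mk_uK=\tfrac12K+\tfrac12\rho_uK.$$
Since $K$ is convex, $\rho_uK=K$ implies $\mk_uK=K$.

\begin{proposition}\label{outer}
Let $K,L\in\KK_n$ and $\eps\ge0$. If $K\subseteq L+\eps B$, then for every unit vector $u$,
$$\st_uK\subseteq\mk_uK\subseteq\mk_uL+\eps B.$$
\end{proposition}

\begin{proof}
Let $X=y+[a,b]u$ be a chord of $K$, where $y\in u^\perp$. Then $\rho_uX=y+[-b,-a]u$, so the corresponding chord of $\st_uK$ is
$$y+\left[\tfrac{a-b}2,\tfrac{b-a}2\right]u=\tfrac12X+\tfrac12\rho_uX\subseteq\mk_uK.$$
This proves the first inclusion. Since $\rho_uB=B$, we also have
\[
\mk_uK\subseteq\tfrac12(L+\eps B)+\tfrac12(\rho_uL+\eps B)=\mk_uL+\eps B.\qedhere
\]
\end{proof}

\section{The exponential energy}

For $K\in\KK_n$, set
$$E(K)=\int_{\Sph}e^{h_K(\theta)}\,d\theta,$$
where $d\theta$ is the uniform probability measure on the sphere. By the facts recalled above, this {\em energy} is continuous on all of $\KK_n$, is monotone under inclusion, and satisfies
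$$E(K+\eps B)=e^{\eps}E(K)\qquad(\eps\ge0).$$

\begin{proposition}\label{energy}
For every $K\in\KK_n$ and every unit vector $u$,
$$E(\mk_uK)\le E(K),$$
and the inequality is strict unless $\rho_uK=K$.
\end{proposition}

\begin{proof}
Put $f=\exp(\frac12h_K)$ and $g=\exp(\frac12h_{\rho_uK})$. Since $\rho_u$ preserves the measure, $f^2$ and $g^2$ both have integral $E(K)$. The integral of $fg$ is $E(\mk_uK)$. Therefore
$$E(K)-E(\mk_uK)=\frac12\int_{\Sph}(f-g)^2\,d\theta\ge0.$$
If equality holds, the continuous functions $f$ and $g$ coincide, and so $K=\rho_uK$.
\end{proof}

Note that $K$ need not have interior points. By contrast, the layering function of \cite{Klain} is zero on every lower dimensional set, so it cannot detect whether such a set is symmetric.

\section{Steiner processes with finitely many directions}

Let $F$ be a finite set of unit vectors in $\RR^n$, and let $u_1,u_2,\ldots$ be any sequence in $F$.

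\begin{theorem}[Klain]\label{main}
For every $K\in\KK_n$, the Steiner process~\eqref{process} converges to a set $L\in\KK_n$. Moreover, $\rho_vL=L$ for each $v\in F$ that occurs infinitely often among the $u_j$.
\end{theorem}

\begin{proof}
Choose $R$ with $K\subseteq\{o\}+RB$. By Proposition~\ref{outer} and induction, every $K_j$ lies in $RB$, so the process has subsequential limits. Let $L$ be any one of them. Propositions~\ref{outer} and~\ref{energy} give
$$E(K_j)\le E(\mk_{u_j}K_{j-1})\le E(K_{j-1}).$$
A subsequence of this non-increasing sequence tends to $E(L)$, so
\begin{equation}\label{floor}
E(L)\le E(K_j)\qquad\text{for all }j.
\end{equation}

Since $F$ is finite, Proposition~\ref{energy} shows that every sufficiently small $\eps>0$ satisfies
\begin{equation}\label{gap}
e^{\eps}E(\mk_vL)<E(L)\qquad\text{for all }v\in F\text{ with }\rho_vL\ne L.
\end{equation}
Fix such an $\eps$. As $L$ is a subsequential limit, there is an index $i$ with $K_i\subseteq L+\eps B$. We claim that
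\begin{equation}\label{trap}
\rho_{u_j}L=L\quad\text{and}\quad K_j\subseteq L+\eps B\qquad\text{for all }j>i.
\end{equation}

Suppose that $K_{j-1}\subseteq L+\eps B$, as is the case for $j=i+1$. By Proposition~\ref{outer},
\begin{equation}\label{step}
K_j\subseteq\mk_{u_j}L+\eps B.
\end{equation}
Together with~\eqref{floor}, this yields
$$E(L)\le E(K_j)\le e^{\eps}E(\mk_{u_j}L),$$
so~\eqref{gap} forces $\rho_{u_j}L=L$. But then $\mk_{u_j}L=L$, and~\eqref{step} reads $K_j\subseteq L+\eps B$. The claim follows by induction.

The first half of~\eqref{trap} shows that $\rho_vL=L$ whenever $v$ occurs infinitely often. The second half shows that every subsequential limit $L'$ lies in $L+\eps B$. Letting $\eps\to0$ gives $L'\subseteq L$. Since $L$ was an arbitrary subsequential limit, we may exchange the roles of $L$ and $L'$ to obtain $L'=L$. The bounded sequence $K_j$ thus has exactly one subsequential limit, and so it converges to $L$.
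\end{proof}

The idempotence statements of \cite[Corollaries 5.2 and 5.3]{Klain} follow as they do there.

\begin{corollary}
Suppose that each direction appearing among the $u_j$ appears infinitely often, as happens when the sequence is periodic. Then the map $K\mapsto\lim_jK_j$ is idempotent on $\KK_n$.
\end{corollary}

\begin{proof}
The limit $L$ is convex and symmetric across every $u_j^\perp$, so $\st_{u_j}L=L$ for all $j$. The process starting from $L$ is therefore constant.
\end{proof}

Steiner symmetrization entered the proof of Theorem~\ref{main} only through the inclusion $K_j\subseteq\mk_{u_j}K_{j-1}$. The argument therefore gives somewhat more.

\begin{corollary}\label{general}
Let $\psi_1,\psi_2,\ldots$ be drawn from a finite subset of $O(n)$, and suppose that $K_0,K_1,\ldots\in\KK_n$ satisfy
$$K_j\subseteq\tfrac12K_{j-1}+\tfrac12\psi_jK_{j-1}\qquad(j\ge1).$$
Then $K_j$ converges, and its limit is invariant under each map that occurs infinitely often among the $\psi_j$.
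\end{corollary}

\begin{proof}
The second inclusion of Proposition~\ref{outer}, and all of Proposition~\ref{energy}, use only that $\rho_u$ is orthogonal. The proof of Theorem~\ref{main} thus applies with $\psi_j$ in place of $\rho_{u_j}$.
\end{proof}

When the $\psi_j$ are reflections in subspaces, Corollary~\ref{general} contains the versions of Klain's theorem for Minkowski and fiber symmetrization due to Bianchi, Gardner, and Gronchi \cite{BGG}, since a fiber symmetral lies inside the corresponding Minkowski symmetral.

\section{Open questions}

\noindent{\em 1. Explicit estimates}\smallskip

The index $i$ in the proof of Theorem~\ref{main} comes from compactness, so the argument does not touch the questions about speed of convergence raised in \cite{Klain}. One natural measure of time is the number $N$ of consecutive blocks of steps completed so far, where each block uses every direction of $F$. For $K\subseteq B$, what is the best bound on the distance to the limit in terms of $N$ and $F$?

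\medskip
\noindent{\em 2. Sets that are not convex}\smallskip

The inclusion $\st_uK\subseteq\mk_uK$ can fail for compact sets, for example when $K=[-3,-2]\cup[2,3]\subseteq\RR$. Our proof, like Klain's theorem, is therefore confined to convex sets, and we refer to \cite{BBGV} for the compact case. The same inclusion underlies \cite{Uli2}. To our knowledge it remains undecided whether every Steiner process starting from a compact set converges after correction by isometries \cite[Open Problem 6.2]{BBGV}.

\end{document}
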